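\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{que}{Question}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A short proof of moonshine for all finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J_d=q^{-d}+O(q)$ be the $d$th normalized Hecke image of $J=j-744$.
DeHority, Gonzalez, Vafa and Van Peski proved that every finite group $G$ has,
for infinitely many $d$, a graded module of graded dimension $J_d$ on which
each $g\in G$ has a graded trace strictly of level $\ord(g)$. We give a short
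elementary proof. If $|G|$ divides $d$, one may assign the trace
$J_{d/m}(m\tau)$ to every element of order $m$. The verification consists of a
count of subsets and one inequality for the coefficients of $J$, and it uses no
asymptotics. The same inequality shows that every $d\geq |G|$ occurs, which
answers a question of those authors.
\end{abstract}

\thanks{\emph{Keywords:} Moonshine, Hecke operators, virtual characters}
\thanks{2020 Mathematics Subject Classification: 11F22, 11F25, 11F30, 20C15}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

\noindent Monstrous moonshine, conjectured by Conway--Norton \cite{CN} and
proved by Borcherds \cite{Bor}, concerns a graded representation $V^\natural$
of the Monster. This representation was built by Frenkel--Lepowsky--Meurman
\cite{FLM}, and its graded dimension is
\[
J(\tau)=q^{-1}+\sum_{n\geq1}c(n)q^n=q^{-1}+196884q+21493760q^2+\cdots
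\qquad(\tau\in\HH,\ q:=e^{2\pi i\tau}).
\]
Each element of the Monster acts with a graded trace that is again a modular
function, of a level governed by the order of the element.

DeHority--Gonzalez--Vafa--Van Peski \cite{DGVV} found that a weak form of this
phenomenon holds for all finite groups once $J$ is replaced by a Hecke image
$J_d:=J\mid dT(d)=q^{-d}+O(q)$. In their terminology, a modular function is
\emph{strictly of level $m$} if it is invariant under $\Gamma_0(m)$ but under
no $\Gamma_0(k)$ with $k$ a proper divisor of $m$. A finite group $G$ has
\textbf{moonshine of depth $d$} if it has an infinite-dimensional graded
$\C[G]$-module $V^G$ with three properties:
\begin{enumerate}
\item[(i)] $V^G=\bigoplus_{n\in\{-d\}\cup\Z_{>0}}V^G_n$;
\item[(ii)] for each $g\in G$, the McKay--Thompson series
$T_g(\tau):=\sum_n\Tr(g|V^G_n)q^n$ is a weakly holomorphic modular function
strictly of level $\ord(g)$;
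\item[(iii)] $T_e=J_d$.
\end{enumerate}
Their main result \cite[Theorem 1.1]{DGVV} is that each finite group has
moonshine of infinitely many depths. Dawsey--Ono \cite{DO} later used it as the
input to their theory of higher width moonshine.

The proof in \cite{DGVV}, which is the only earlier one we know, subtracts from
$J_d$ multiples of powers of $\Delta(m\tau)/\Delta(\tau)$, tuned so that their
coefficients have the same growth for all element orders $m>1$. Ingham's
Tauberian theorem and the asymptotics of Poincar\'e series show that only
finitely many multiplicities are negative. A further Hecke operator, of
sufficiently large prime index, removes these. No bound for $d$ results, and the
second of the following problems is left open in \cite[Section 4.1]{DGVV}.

\begin{problem}\label{prob:direct}
Can the McKay--Thompson series be written down in one step, and the module be
shown to exist without asymptotic analysis?
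\end{problem}

\begin{problem}\label{prob:all}
Does a given finite group have moonshine of every sufficiently large depth?
\end{problem}

Our first theorem solves Problem \ref{prob:direct}, and it contains
\cite[Theorem 1.1]{DGVV} in full.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group and let $d$ be a positive multiple of $|G|$. Then $G$
has moonshine of depth $d$ with
\begin{equation}\label{eq:traces}
T_g(\tau)=J_{d/m}(m\tau),\qquad m=\ord(g).
\end{equation}
Every irreducible representation of $G$ occurs in $V^G_n$ for every $n\geq1$.
\end{theorem}

Adding trivial representations then solves Problem \ref{prob:all}.

\begin{theorem}\label{thm:all}
A finite group $G$ has moonshine of depth $d$ for every integer $d\geq|G|$.
\end{theorem}

\begin{remark}
The closest earlier construction is in \cite[Remark 2]{DGVV}, where $G$
permutes the factors of a tensor power of $V^\natural$. A free action on $d$
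factors has traces $J(m\tau)^{d/m}$, so that (i) and (iii) fail for $d>1$.
Formula \eqref{eq:traces} replaces the power $J^{d/m}$ by the Hecke image
$J_{d/m}$. It can also be obtained by applying the twisted Hecke operator of
the replication formulas \cite{CN, Tuite} to the family that is $J$ at the
identity and $0$ elsewhere.
\end{remark}

\begin{remark}
The ingredients of the proof are classical. Lemma \ref{lem:frobenius} is a
theorem of Frobenius \cite{Fro} (see also \cite[Section 11.2]{SerreRep}), and
the proof we include, a comparison with subsets of a cyclic group, follows the
method of Dress--Siebeneicher--Yoshida \cite{DSY}. Identity \eqref{eq:mahler}
is one of Mahler's recursions \cite{Mah}. Letting the identity element dominate
a character sum is a standard way to prove positivity in moonshine, used for
instance in \cite[Section 4.3]{DGVV}. Our contribution is the choice
\eqref{eq:traces}, for which these tools suffice.
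\end{remark}

\noindent The paper is arranged as follows. Section \ref{sec:background} finds
the level of $J_r(m\tau)$ and proves the coefficient inequality. Section
\ref{sec:virtual} proves the theorem of Frobenius, which makes the
multiplicities integers. Section \ref{sec:proofs} deduces both theorems, and
Section \ref{sec:examples} treats $G=S_4$ and adds some comments. No result of
\cite{DGVV} enters the proofs, and we do not revisit the separate theorems of
that paper on Hauptmoduln.

\section{Background}\label{sec:background}

\noindent Section \ref{ssc:modular} supplies condition (ii). The inequality of
Section \ref{ssc:bounds} will make the multiplicities positive.

\subsection{Modular Functions}\label{ssc:modular}

We use three textbook facts \cite[Chapter VII]{Serre}. First,
\begin{equation}\label{eq:product}
J(\tau)+744=q^{-1}\Bigl(1+240\sum_{n\geq1}\sigma_3(n)q^n\Bigr)^{3}
\prod_{n\geq1}(1-q^n)^{-24},\qquad \sigma_3(n):=\sum_{k\mid n}k^3.
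\end{equation}
Second, a holomorphic $\SL_2(\Z)$-invariant function on $\HH$ that is bounded
as $q\to0$ is constant. Third, $J_d$ is a weakly holomorphic modular function
for $\SL_2(\Z)$, with expansion
\begin{equation}\label{eq:hecke}
J_d(\tau)=q^{-d}+\sum_{n\geq1}c_d(n)q^n,\qquad
c_d(n)=\sum_{a\mid(d,n)}\frac da\,c\Bigl(\frac{dn}{a^2}\Bigr).
\end{equation}

\begin{lemma}\label{lem:level}
For all $r,m\geq1$, the function $J_r(m\tau)$ is a weakly holomorphic modular
function strictly of level $m$.
\end{lemma}

\begin{proof}
It is standard that $f(\tau)\mapsto f(m\tau)$ carries weakly holomorphic
modular functions for $\SL_2(\Z)$ to ones for $\Gamma_0(m)$. Suppose that
$J_r(m\tau)=J_r(-1/(m\tau))$ is invariant under $\Gamma_0(k)$. The substitution
$\tau\mapsto\tau/(k\tau+1)$ subtracts $k/m$ from $-1/(m\tau)$, so $k/m$ is a
period of $J_r$. The coefficient of $q$ in $J_r$ is $r\,c(r)$, which is nonzero
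by \eqref{eq:product}. Hence $m\mid k$.
\end{proof}

\subsection{Coefficient Bounds}\label{ssc:bounds}

Separate the term $a=1$ in \eqref{eq:hecke} from the others:
\[
c_d(n)=d\,c(dn)+\rho_d(n),\qquad
\rho_d(n):=\sum_{\substack{a\mid(d,n)\\ a>1}}\frac da\,
c\Bigl(\frac{dn}{a^2}\Bigr).
\]

\begin{lemma}\label{lem:bound}
The $c(n)$, $n\geq1$, form a nondecreasing sequence of positive integers, and
\[
\rho_d(n)\leq c(dn)\qquad\text{for all }d,n\geq1.
\]
\end{lemma}

\begin{proof}
The right side of \eqref{eq:product} still has nonnegative integer coefficients
after multiplication by $1-q$. Since $c(1)>0$, this gives the first claim.

The function $J^2-J_2$ is bounded as $q\to0$, so it is constant. For $y\geq1$,
the vanishing of its coefficient of $q^{2y}$ says that
\begin{equation}\label{eq:mahler}
2c(4y)+c(y)=2c(2y+1)+\sum_{i=1}^{2y-1}c(i)\,c(2y-i).
\end{equation}
In each product one of the indices is at least $y$. The right side is therefore
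at least $(2y+1)c(y)$, and so $c(4y)\geq y\,c(y)$.

We may assume that the sum $\rho_d(n)$ is nonempty, so that
$y:=\lfloor dn/4\rfloor\geq1$. Every index $dn/a^2$ in it is at most $y$. It
has at most $n/2$ terms, since $1\leq n/a\leq n/2$, and every weight $d/a$ is at
most $d/2$. The total weight is thus an integer not exceeding $dn/4$, so it is
at most $y$. Hence
\begin{equation}\label{eq:chain}
\rho_d(n)\leq y\,c(y)\leq c(4y)\leq c(dn),
\end{equation}
as claimed.
\end{proof}

\section{Some virtual characters}\label{sec:virtual}

\noindent Fix a finite group $G$ and a positive multiple $d$ of $|G|$. A
\emph{virtual character} is an integer combination of irreducible characters of
$G$. For each divisor $a$ of $d$, put
\[
\theta_a(g):=\begin{cases}d/a&\text{if }\ord(g)\mid a,\\
0&\text{otherwise.}\end{cases}
\]

\begin{lemma}[Frobenius]\label{lem:frobenius}
Each $\theta_a$ is a virtual character of $G$.
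\end{lemma}

\begin{proof}
Let $G$ act freely on a set $X$ of size $d$, and let $\pi_a$ be the permutation
character of $G$ on the $a$-element subsets of $X$. An element $g$ of order $m$
acts on $X$ with $d/m$ cycles of length $m$. An element $z$ of order $m$ in
$C:=\Z/d\Z$ acts on $C$ by translation with the same cycle type. So $\pi_a(g)$
is the number of $a$-element subsets of $C$ fixed by $z$.

We count these one $C$-orbit at a time. The subsets in an orbit have a common
stabilizer, say of order $b$. They are unions of its cosets, so $b\mid a$. The
orbit has $d/b$ members, and $z$ fixes all of them if $m\mid b$ and none
otherwise. The orbit therefore contributes $\theta_b(g)$. Exactly one orbit has
$b=a$, namely the set of cosets of the subgroup of order $a$. Thus
$\pi_a-\theta_a$ is a sum of functions $\theta_b$ with $b<a$, and the lemma
follows by induction on $a$.
\end{proof}

\section{Proof of Main Results}\label{sec:proofs}

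\subsection{Proof of Theorem \ref{thm:main}}\label{ssc:main}

Let $g\in G$ have order $m$, and write
\[
J_{d/m}(m\tau)=q^{-d}+\sum_{n\geq1}\varphi_n(g)q^n.
\]
If $m\mid n$, then \eqref{eq:hecke} and the substitution $a=mb$ give
\begin{equation}\label{eq:subsum}
\varphi_n(g)=\sum_{b\mid(d/m,\,n/m)}\frac{d}{mb}\,
c\Bigl(\frac{dn}{m^2b^2}\Bigr)
=\sum_{\substack{a\mid(d,n)\\ m\mid a}}\frac da\,c\Bigl(\frac{dn}{a^2}\Bigr).
\end{equation}
If $m\nmid n$, then $\varphi_n(g)$ and the last sum are both zero. Hence
\begin{equation}\label{eq:phi}
\varphi_n=\sum_{a\mid(d,n)}c\Bigl(\frac{dn}{a^2}\Bigr)\theta_a,
\end{equation}
and $\varphi_n$ is a virtual character by Lemma \ref{lem:frobenius}.

The term $a=1$ occurs in \eqref{eq:subsum} exactly when $g=e$. So
$\varphi_n(e)\geq d\,c(dn)$, while for $g\neq e$ Lemma \ref{lem:bound} gives
$0\leq\varphi_n(g)\leq\rho_d(n)\leq c(dn)$. An irreducible character $\chi$
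satisfies $|\chi(g)|\leq\chi(e)$, so its multiplicity in $\varphi_n$ is
\begin{equation}\label{eq:mult}
\frac1{|G|}\sum_{g\in G}\varphi_n(g)\overline{\chi(g)}
\ \geq\ \frac{\chi(e)\,c(dn)}{|G|}\bigl(d-(|G|-1)\bigr)\ >\ 0.
\end{equation}
Thus $\varphi_n$ is the character of a $\C[G]$-module $V^G_n$ that contains
every irreducible representation. Let $V^G_{-d}$ be the trivial one-dimensional
module. The direct sum of these modules has the graded traces
\eqref{eq:traces}. It satisfies (i) and (iii) by construction, and (ii) by
Lemma \ref{lem:level}. \qed

\subsection{Proof of Theorem \ref{thm:all}}

For all $k,n\geq1$, Lemma \ref{lem:bound} gives
\[
c_k(n)\leq(k+1)\,c(kn)\leq(k+1)\,c((k+1)n)\leq c_{k+1}(n).
\]
Put $N:=|G|$, let $d\geq N$, and take the module of depth $N$ from Theorem
\ref{thm:main}. Move its trivial line from degree $-N$ to degree $-d$, and in
each degree $n\geq1$ add $c_d(n)-c_N(n)\geq0$ copies of the trivial
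representation. An element of order $m$ now has graded trace
\[
J_{N/m}(m\tau)+J_d(\tau)-J_N(\tau).
\]
This is $J_d$ when $m=1$. It is strictly of level $m$ by Lemma \ref{lem:level},
because $J_d-J_N$ is invariant under all of $\SL_2(\Z)$. \qed

\section{Examples and Discussion}\label{sec:examples}

\subsection{The symmetric group $S_4$}

The general method of \cite{DGVV} is illustrated there by a module of depth
$791$ for $S_4$. Theorem \ref{thm:main} allows $d=24$. Elements of orders
$1,2,3,4$ then have the respective traces
\[
J_{24}(\tau),\qquad J_{12}(2\tau),\qquad J_8(3\tau),\qquad J_6(4\tau).
\]
Let $\chi_1,\dots,\chi_4$ be the trivial, sign, two-dimensional and standard
characters, and let $\chi_5=\chi_2\chi_4$. Their multiplicities in the first
four $\theta_a$ are
\[
\begin{array}{c|rrrrr}
&\chi_1&\chi_2&\chi_3&\chi_4&\chi_5\\ \hline
\theta_1&1&1&2&3&3\\
\theta_2&5&-1&4&3&-3\\
\theta_3&3&3&-2&1&1\\
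\theta_4&4&-2&2&0&0
\end{array}
\]
and \eqref{eq:phi} begins
\begin{align*}
\varphi_1&=c(24)\theta_1,&
\varphi_2&=c(48)\theta_1+c(12)\theta_2,\\
\varphi_3&=c(72)\theta_1+c(8)\theta_3,&
\varphi_4&=c(96)\theta_1+c(24)\theta_2+c(6)\theta_4.
\end{align*}
The $\theta_a$ need not be characters, but in each degree the copies of the
regular character $\theta_1$ outweigh the negative entries.

\subsection{Discussion}

The modules built to prove \cite[Theorem 1.1]{DGVV} are asymptotically trivial,
and they are made asymptotically regular in \cite[Remark 3]{DGVV} by giving up
condition (iii). The modules of Theorem \ref{thm:main} are asymptotically
regular as they stand. Indeed, the term $i=y$ in \eqref{eq:mahler} gives
$2c(4y)\geq c(y)^2$, and \eqref{eq:product} gives
$c(y)\geq\sigma_3(y+1)>y^3$. By \eqref{eq:chain}, with
$y=\lfloor dn/4\rfloor$,
\[
\frac{\rho_d(n)}{c(dn)}\leq\frac{y\,c(y)}{c(4y)}\leq\frac{2}{y^2}
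\longrightarrow0\qquad(n\to\infty).
\]
The multiplicity in \eqref{eq:mult} is therefore asymptotic to
$\chi(e)\,d\,c(dn)/|G|$.

We close with two questions.

\begin{que}
Theorem \ref{thm:main} bounds the least depth of $G$ by $|G|$. The bound need
not be attained: $S_4$ has depth one \cite[Section 5.2]{DGVV}. How large can the
least depth be in terms of $|G|$?
\end{que}

\begin{que}
If $G$ is cyclic of order $d$, each $\theta_a$ is a permutation character, and
\eqref{eq:phi} describes $V^G$ as a permutation module. Is there a natural
construction of the module with traces \eqref{eq:traces} for an arbitrary
finite group?
\end{que}

\end{document}
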